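\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{Oscillations in a drainage equation:\\ A short proof of the Cuesta--Vel\'azquez asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuesta and Vel\'azquez proved that a solution of the drainage equation
\[
(\Phi'''+1)\,\Phi^3=1
\]
either tends to $1$ or oscillates with doubly exponentially growing amplitude, and they determined the asymptotics of its maxima and minima. We give a short, self-contained proof of the full result. The phase-plane analysis and the matching estimates of the original proof are replaced by one observation: $|\Phi'|^3+3/(2\Phi)$ increases between a maximum and the next minimum.
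\end{abstract}

\section{Introduction}

A viscous film that runs down a wall into a pool develops stationary ripples above the pool. In the thin-film approximation its rescaled thickness $\Phi(\tau)>0$ satisfies
\begin{equation}\label{drain}
\Phi'''=\frac{1}{\Phi^3}-1\,.
\end{equation}
Wilson and Jones \cite{WJ} found by formal asymptotics that the ripples form a sequence of ever larger humps, separated by ever thinner necks. Such solutions were computed numerically in \cite{TS}. Related third order equations appear in many coating and draining problems (see e.g. \cite{Benilov}, \cite{Myers}), and the question of whether their solutions can reach zero is studied in \cite{BHP}.

The picture of Wilson and Jones was made rigorous by Cuesta and Vel\'azquez \cite[Theorem~6]{CV}. They showed that it applies to every solution that does not converge to $1$. In particular, the successive maxima $L_n$ and minima $M_n$ satisfy $L_{n+1}\sim\mathrm{const}\cdot L_n^{10}$ and $M_n\sim\mathrm{const}\cdot L_n^{-2}$. Their proof starts at a maximum and follows the solution into the next neck and out again. It reduces the equation of the neck to a planar system, constructs a separatrix of that system, and shows in six lemmas, with error bounds in the overlap regions, that the solution follows the separatrix and then a cubic. The same method is adapted to a non-autonomous equation in \cite{CV2}. We know of no other proof.

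Our aim is to prove the same theorem without this apparatus. We rescale the solution at a \emph{minimum}, where only its second derivative is unknown, and we use the fact that
\begin{equation}\label{key}
|\Phi'|^3+\frac{3}{2\Phi}\quad\mbox{increases from each maximum to the next minimum.}
\end{equation}
This quantity is homogeneous under the scaling of the neck. Its monotonicity makes the rescaled solutions compact, forces their limit to be the right profile (whose existence is thereby proved), and shows that the asymptotic slope of that profile gives the steepest slope of the whole descent. No overlap region and no rate of convergence is needed.

The other ingredients are known. The two scalings and the resulting recursion are those of \cite{WJ} and \cite{CV}. The energy $E$ below, and the use of $\Phi'''>-1$ to estimate its growth, are taken from \cite{CV}. The function $H$ is a classical tool of third order oscillation theory (see e.g. \cite{Lazer}). Proving convergence by compactness and uniqueness of the limit is standard, as is the comparison argument that gives the uniqueness. No result of these papers is assumed.

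Section~\ref{sec:basic} contains global existence and the existence of the oscillations. In Section~\ref{sec:formal} we recall the formal picture and fix the constants. The theorem is stated and proved in Section~\ref{sec:rigorous}, where we also correct a constant in its original statement. The necks are governed by
\begin{equation}\label{neck}
y'''=\frac{1}{y^3}\,,
\end{equation}
which is invariant under translations and under $y(t)\mapsto\mu\,y(\mu^{-4/3}t)$, $\mu>0$. The one lemma that we need about this equation is in the Appendix.

\section{The solutions of (\ref{drain})}

Solutions are positive and are taken on their maximal interval of existence. We write $f\sim g$ if $f/g\to1$. The stable manifold of $P_s=(1,0,0)$ consists of the solutions with $(\Phi,\Phi',\Phi'')\to P_s$ as $\tau\to\infty$.

\subsection{Global existence and alternating extrema}\label{sec:basic}

We use the functions
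\[
E=\Phi'\Phi''+\frac{1}{2\Phi^2}+\Phi\,,\qquad H=(\Phi-1)\Phi''-\frac12(\Phi')^2\,.
\]
By (\ref{drain}) they are monotone:
\[
E'=(\Phi'')^2\geq0\,,\qquad H'=(\Phi-1)(\Phi^{-3}-1)\leq0\,.
\]

\begin{lemma}[Global existence]\label{lem:global}
Every solution of (\ref{drain}) is defined for all large $\tau$.
\end{lemma}

\begin{proof}
Suppose that the interval of existence ends at $T<\infty$. Since $\Phi'''>-1$, we have $\Phi'\geq-b$ near $T$ for some $b>0$. Thus $\Phi+b\tau$ is non-decreasing, and $\Phi$ has a limit $\ell\in[0,\infty]$ at $T$. If $\ell=0$, then $\Phi\leq b(T-\tau)$, so $\Phi'''\geq b^{-3}(T-\tau)^{-3}-1$. Three integrations give $\Phi\to\infty$, which is absurd. Hence $\ell>0$, $\Phi'''$ is bounded near $T$, and the solution extends beyond $T$.
\end{proof}

Solutions outside the stable manifold exist. For instance, $\Phi(0)=\Phi'(0)=1$ gives $H\leq-\frac12$ for $\tau\geq0$, whereas $H=0$ at $P_s$. From now on $\Phi$ is an arbitrary solution outside the stable manifold.

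\begin{lemma}[Alternating extrema]\label{lem:osc}
From some point on, the critical points of $\Phi$ form a sequence $\tau_1^+<\tau_1^-<\tau_2^+<\cdots$ tending to infinity. The $\tau_n^+$ are strict maxima and the $\tau_n^-$ are strict minima. For some $c>0$,
\begin{equation}\label{LM}
L_n:=\Phi(\tau_n^+)>1\,,\qquad M_n:=\Phi(\tau_n^-)<1\,,\qquad \Phi''(\tau_n^-)\geq c\,.
\end{equation}
Moreover, $L_n\to\infty$ and $M_n\to0$.
\end{lemma}

\begin{proof}
First, $\Phi$ has no limit $\ell\in[0,\infty]$ as $\tau\to\infty$. If $\ell>1$, then $\Phi'''$ is eventually below a negative constant, so $\Phi\to-\infty$. If $\ell<1$, then in the same way $\Phi\to+\infty$. If $\ell=1$, then $\Phi'''\to0$, and Taylor's formula for $\Phi(\tau\pm1)$ gives $\pm\Phi'+\frac12\Phi''\to0$, which puts $\Phi$ on the stable manifold.

So $\Phi$ is not eventually monotone. Hence $\Phi'$ has arbitrarily large zeros, and $\Phi''$ vanishes somewhere. There $H\leq0$. As $\Phi$ is not identically $1$ afterwards, there is $c>0$ with $H\leq-c$ for all large $\tau$. At every large critical point we therefore have
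\[
(\Phi-1)\Phi''\leq-c\,.
\]
These critical points are thus non-degenerate, so they do not accumulate and are alternately maxima and minima. The same inequality gives (\ref{LM}).

Since $\Phi'''>-1$, we have $\Phi''\geq c/2$ on each interval $[\tau_n^-,\tau_n^-+c/2]$, and so $E\to\infty$. At critical points $E=\Phi+1/(2\Phi^2)$, whence $L_n\to\infty$ and $M_n\to0$.
\end{proof}

\subsection{Oscillations: The formal picture}\label{sec:formal}

We recall the mechanism described in \cite{WJ} and \cite{CV}. Only the notation will be used in the proofs. Where $\Phi$ is large, $\Phi'''\approx-1$. A hump that starts at $\tau=0$ with negligible height and slope, and with second derivative $B$, is then close to $B^3P(\tau/B)$, where
\begin{equation}\label{cubic}
P(s)=\frac{s^2}{2}-\frac{s^3}{6}\,,\qquad (P,P',P'')(2)=\left(\tfrac23,0,-1\right),\qquad (P,P',P'')(3)=\left(0,-\tfrac32,-2\right).
\end{equation}
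It reaches the height $L=\frac23B^3$ and comes down with slope $-S=-\frac32B^2$. Equivalently, $B=aL^{1/3}$ and $S=KL^{2/3}$, with
\[
a=\left(\tfrac32\right)^{1/3}\,,\qquad K=\left(\tfrac32\right)^{5/3}\,.
\]
By the scaling of (\ref{neck}), a neck of thickness $M$ should turn an incoming slope of order $M^{-1/3}$ into an outgoing second derivative of order $M^{-5/3}$. Thus $M$ should be of order $L^{-2}$, and the next maximum of order $L^{10}$.

\subsection{Oscillations: The rigorous result}\label{sec:rigorous}

\begin{theorem}[Cuesta and Vel\'azquez]\label{main}
\mbox{}
\begin{enumerate}
\item[(i)] Up to translation, (\ref{neck}) has exactly one positive solution $\varphi$ on $\mathbb{R}$ with $\varphi(\zeta)\sim-K\zeta$ as $\zeta\to-\infty$. It attains a minimum $m>0$, and $\varphi(\zeta)\sim\Gamma\zeta^2$ as $\zeta\to\infty$ for some $\Gamma>0$.

\item[(ii)] Let $\Phi$ be a solution of (\ref{drain}) outside the stable manifold of $P_s$. There are sequences $\tau_n^+<\tau_n^-<\tau_{n+1}^+$ tending to infinity such that
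\[
\Phi'(\tau_n^\pm)=0\,,\qquad \Phi'<0\ \mbox{ in }(\tau_n^+,\tau_n^-)\,,\qquad \Phi'>0\ \mbox{ in }(\tau_n^-,\tau_{n+1}^+)\,.
\]
With $L_n=\Phi(\tau_n^+)$ and $M_n=\Phi(\tau_n^-)$, there is $C>0$ such that, as $n\to\infty$,
\begin{equation}\label{heights}
L_n\sim\left(\frac{a}{2\Gamma}\right)^{1/3}\exp(C\,10^n)\,,\qquad M_n\sim\frac{m}{L_n^2}\,,\qquad \Phi''(\tau_n^+)\sim-aL_n^{1/3}\,,
\end{equation}
\begin{equation}\label{times}
\tau_n^+\sim\frac{2a^{10/9}}{(2\Gamma)^{1/9}}\exp\left(\frac C3\,10^n\right),\qquad
\tau_n^-\sim\frac{3a^{10/9}}{(2\Gamma)^{1/9}}\exp\left(\frac C3\,10^n\right).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
Part (ii) is Theorem~6 of \cite{CV}, and (i) is the part of Theorem~15 there that defines its constants. We have corrected three slips in the statements.
\begin{enumerate}
\item[(a)] The formulae for $\tau_n^\pm$ in \cite{CV} contain $(2\Gamma)^{2/3}$ in place of $(2\Gamma)^{-1/9}$. The recursions in Section~3.2 of \cite{CV} also lead to (\ref{times}). See Remark~\ref{rem:gamma} below.
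\item[(b)] The condition on $\varphi$ is written there as $\varphi\sim-K\zeta+o(1)$. It has to be read as in (i), because integrating (\ref{neck}) gives $\varphi+K\zeta\sim-(2K^3)^{-1}\log|\zeta|$.
\item[(c)] The intervals of monotonicity have been re-indexed to agree with $\tau_n^+<\tau_n^-<\tau_{n+1}^+$.
\end{enumerate}
\end{remark}

The proof consists of one lemma for the necks and one for the humps. Let $\tau_n^\pm$ be as in Lemma~\ref{lem:osc}, and let $\sigma_n$ be the point of $(\tau_n^-,\tau_{n+1}^+)$ where $\Phi=1$. The two lemmas are linked through the numbers
\[
S_n=\max_{[\tau_n^+,\tau_n^-]}|\Phi'|\,,\qquad B_n=\Phi''(\sigma_n)\,.
\]

\begin{lemma}[The necks]\label{lem:neck}
There is a solution $y$ of (\ref{neck}) on $\mathbb{R}$, independent of $\Phi$, such that $y\geq y(0)=1$ and the limits $k=-y'(-\infty)$ and $\beta=y''(+\infty)$ are finite and positive. Moreover,
\begin{equation}\label{necklaw}
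S_n\sim k\,M_n^{-1/3}\,,\qquad B_n\sim\beta\,M_n^{-5/3}\,.
\end{equation}
\end{lemma}

\begin{proof}
On $[\tau_n^+,\tau_n^-]$ we have $\Phi'\leq0$ and $E\geq E(\tau_n^+)>L_n\geq\Phi$. Therefore
\begin{equation}\label{mono}
\frac{d}{d\tau}\left(|\Phi'|^3+\frac{3}{2\Phi}\right)=3\,|\Phi'|\,(E-\Phi)\geq0\,,
\end{equation}
which is (\ref{key}). Define
\[
y_n(t)=M_n^{-1}\,\Phi(\tau_n^-+M_n^{4/3}t)
\]
on the interval $I_n$ that corresponds to $[\tau_n^+,\tau_{n+1}^+]$. Then
\[
y_n\geq y_n(0)=1\,,\qquad y_n'(0)=0\,,\qquad y_n'''=y_n^{-3}-M_n^3\in[-1,1]\,,
\]
and $y_n>1/M_n\to\infty$ at both ends of $I_n$. Since $y_n'=M_n^{1/3}\Phi'$, (\ref{mono}) implies
\begin{equation}\label{slope}
|y_n'(t)|^3\leq|y_n'(t_0)|^3+\frac{3}{2y_n(t_0)}\qquad\mbox{for }t\leq t_0\leq0\,,\quad t\in I_n\,.
\end{equation}

\emph{The profile.} Taking $t_0=0$ in (\ref{slope}) gives $|y_n'|\leq a$ for $t\leq0$, so the left end of $I_n$ tends to $-\infty$. For large $n$, Taylor's formula then gives $|y_n''(0)|\leq|y_n'(-1)|+\frac12<2$. Hence $y_n\leq1+t^2+|t|^3$ on $I_n$, and the right end of $I_n$ tends to $+\infty$.

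By the Arzel\`a--Ascoli theorem, $(y_n)$ is relatively compact in $C^2_{\rm loc}(\mathbb{R})$. Any limit $y$ solves (\ref{neck}), with $y\geq y(0)=1$ and with $|y'|\leq a$ on $(-\infty,0]$. By Lemma~\ref{lem:unique} in the Appendix there is only one such function, and it has $y''>0$. So the whole sequence converges to $y$, and $k=-y'(-\infty)$ exists and lies in $(0,a]$.

\emph{The incoming slope.} The maximum of $|y_n'|^3$ over $t\leq0$, $t\in I_n$, is $M_nS_n^3$. Fix $t_0<0$. We use the uniform convergence of $y_n'$ on $[t_0,0]$, and (\ref{slope}) to the left of $t_0$, to get
\[
|y'(t_0)|^3\leq\liminf_{n\to\infty}M_nS_n^3\leq\limsup_{n\to\infty}M_nS_n^3\leq k^3+\frac{3}{2y(t_0)}\,.
\]
Both bounds tend to $k^3$ as $t_0\to-\infty$.

\emph{The outgoing second derivative.} Let $t_n>0$ correspond to $\sigma_n$. Then $y_n(t_n)=1/M_n$, so $t_n\to\infty$. On $[0,t_n]$ we have $y_n'''\geq0$, hence $y_n\geq1+\frac12y_n''(0)t^2$. Since $y_n''(0)\to y''(0)>0$, for large $n$ this gives
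\[
0\leq y_n'''\leq\left(1+\tfrac14y''(0)t^2\right)^{-3}\quad\mbox{on }[0,t_n]\,.
\]
By dominated convergence,
\[
M_n^{5/3}B_n=y_n''(0)+\int_0^{t_n}y_n'''\,dt\ \longrightarrow\ y''(0)+\int_0^\infty y'''\,dt=\beta\,,
\]
and this limit is finite and positive.
\end{proof}

\begin{lemma}[The humps]\label{lem:hump}
As $n\to\infty$,
\begin{equation}\label{top}
L_{n+1}\sim\tfrac23B_n^3\,,\qquad \Phi''(\tau_{n+1}^+)\sim-B_n\,,\qquad \tau_{n+1}^+-\tau_n^-\sim2B_n\,,
\end{equation}
\begin{equation}\label{foot}
S_{n+1}\sim\tfrac32B_n^2\,,\qquad \tau_{n+1}^--\tau_n^-\sim3B_n\,.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{necklaw}), $B_n\to\infty$. Let $\rho_n=\sigma_n+B_nr_n$ be the point of $(\tau_{n+1}^+,\tau_{n+1}^-)$ where $\Phi=1$. We split $[\tau_n^-,\tau_{n+1}^-]$ at $\sigma_n$ and $\rho_n$, the two points where $\Phi'''$ changes sign.

\emph{The interval $[\tau_n^-,\sigma_n]$.} Here $\Phi\leq1$, so $\Phi''$ increases and $c\leq\Phi''\leq B_n$. Consequently
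\begin{equation}\label{start}
\sigma_n-\tau_n^-\leq\sqrt{2/c}\,,\qquad 0<\Phi'(\sigma_n)\leq\sqrt{2/c}\;B_n\,.
\end{equation}

\emph{The interval $[\sigma_n,\rho_n]$.} Put $\psi_n(s)=B_n^{-3}\Phi(\sigma_n+B_ns)$ and $w_n=\psi_n-P$. Then
\begin{equation}\label{error}
w_n(0)=B_n^{-3}\,,\qquad 0<w_n'(0)=O(B_n^{-1})\,,\qquad w_n''(0)=0\,,\qquad w_n'''(s)=\Phi(\sigma_n+B_ns)^{-3}>0\,.
\end{equation}
Hence $w_n>B_n^{-3}$ for $s>0$, that is,
\[
\Phi(\sigma_n+B_ns)>1+B_n^3P(s)\,.
\]
It follows that $r_n>3$ and that $w_n'''\to0$ pointwise in $(0,3)$. Also $0<w_n'''\leq1$ on $[0,r_n]$. Thus $\int_0^3w_n'''\,ds\to0$, and (\ref{error}) gives $\psi_n\to P$ in $C^2[0,3]$. In particular $(\psi_n,\psi_n',\psi_n'')(3)\to(0,-\frac32,-2)$.

On $[3,r_n]$ we have $\psi_n'''\leq0$, so for large $n$ the function $\psi_n$ is concave there. As it is positive, $r_n-3\leq\psi_n(3)/|\psi_n'(3)|\to0$. Therefore $\int_0^{r_n}w_n'''\,ds\to0$ as well, and
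\begin{equation}\label{conv}
r_n\to3\,,\qquad \|\psi_n-P\|_{C^2[0,r_n]}\to0\,.
\end{equation}
The maximum of $\Phi$ on $[\sigma_n,\rho_n]$ is attained at $\tau_{n+1}^+$, and that of $P$ on $[0,\infty)$ only at $s=2$. So (\ref{cubic}), (\ref{start}) and (\ref{conv}) give (\ref{top}). Since $\max_{[0,3]}|P'|=|P'(3)|$, they also give
\begin{equation}\label{landing}
\max_{[\tau_{n+1}^+,\rho_n]}|\Phi'|\sim|\Phi'(\rho_n)|\sim\tfrac32B_n^2\,,\qquad \Phi''(\rho_n)\sim-2B_n\,,\qquad \rho_n-\tau_n^-\sim3B_n\,.
\end{equation}

\emph{The interval $[\rho_n,\tau_{n+1}^-]$.} Let $d_n$ be its length. Here $\Phi\leq1$, so $|\Phi'|=-\Phi'$ is concave, and its integral is $1-M_{n+1}<1$. It lies above its chord, so $\frac12d_n|\Phi'(\rho_n)|<1$ and $d_n=O(B_n^{-2})$. It lies below its tangent at $\rho_n$, so
\[
|\Phi'|\leq|\Phi'(\rho_n)|+d_n|\Phi''(\rho_n)|=|\Phi'(\rho_n)|+o(1)\,.
\]
Together with (\ref{landing}), this proves (\ref{foot}).
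\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) With $y$, $k$ and $\beta$ from Lemma~\ref{lem:neck}, set
\[
m=(k/K)^3\,,\qquad \varphi(\zeta)=m\,y(m^{-4/3}\zeta)\,,\qquad 2\Gamma=\beta\,m^{-5/3}\,.
\]
Then $\varphi$ solves (\ref{neck}), $\min\varphi=m$, $\varphi'(-\infty)=-K$ and $\varphi''(+\infty)=2\Gamma$.

Let $\tilde\varphi$ be any positive solution on $\mathbb{R}$ with $\tilde\varphi\sim-K\zeta$ at $-\infty$. Its second derivative is increasing, and positive by Lemma~\ref{lem:unique}. So $\tilde\varphi$ tends to infinity at both ends and has a minimum $\mu$, which we translate to $\zeta=0$. By Lemma~\ref{lem:unique} again, $\mu^{-1}\tilde\varphi(\mu^{4/3}t)=y(t)$. Letting $t\to-\infty$ gives $\mu^{1/3}K=k$. Hence $\mu=m$ and $\tilde\varphi=\varphi$.

(ii) The sequences $\tau_n^\pm$ are those of Lemma~\ref{lem:osc}. By Lemma~\ref{lem:hump},
\[
B_{n-1}\sim aL_n^{1/3}\,,\qquad \Phi''(\tau_n^+)\sim-aL_n^{1/3}\,,\qquad S_n\sim KL_n^{2/3}\,.
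\]
Inserting this in (\ref{necklaw}), we find
\begin{equation}\label{recursion}
M_n\sim\frac{k^3}{S_n^3}\sim\frac{m}{L_n^2}\,,\qquad aL_{n+1}^{1/3}\sim B_n\sim\beta M_n^{-5/3}\sim2\Gamma L_n^{10/3}\,.
\end{equation}
Let $x_n=\log L_n+\frac13\log(2\Gamma/a)$. The second relation says that $e_n:=x_{n+1}-10x_n\to0$. Thus $10^{-n}x_n$ converges to some $C$, and
\[
C\,10^n-x_n=\sum_{j\geq0}10^{-j-1}e_{n+j}\to0\,.
\]
Since $x_n\to\infty$, we have $C>0$. This completes the proof of (\ref{heights}).

Finally, $\tau_n^--\tau_{n-1}^-\sim3aL_n^{1/3}$ by (\ref{foot}), and $L_{n-1}/L_n\to0$ by (\ref{recursion}). The sum of these increments is therefore asymptotic to its last term, that is, $\tau_n^-\sim3aL_n^{1/3}$. In particular $\tau_{n-1}^-=o(L_n^{1/3})$, and (\ref{top}) gives $\tau_n^+\sim2aL_n^{1/3}$. Substituting the formula for $L_n$ yields (\ref{times}).
\end{proof}

\begin{remark}\label{rem:gamma}
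The correction (a) in Remark~\ref{rem:compare} does change the constant, because $2\Gamma\neq1$. Indeed, $y\leq1+a|t|$ for $t\leq0$, so $\beta>y''(0)=\int_{-\infty}^0y^{-3}dt\geq1/(2a)$. Also $k\leq a$ gives $m\leq a^{-12}$. Hence $2\Gamma>a^{19}/2>1$.
\end{remark}

\section*{Appendix. Uniqueness for the equation (\ref{neck})}

\begin{lemma}\label{lem:unique}
Let $y$ be a positive solution of (\ref{neck}) on $\mathbb{R}$ with $y(t)=O(|t|)$ as $t\to-\infty$. Then $y''(-\infty)=0$ and $y''>0$. At most one such solution satisfies $y(0)=1$ and $y'(0)=0$.
\end{lemma}

\begin{proof}
The function $y''$ is strictly increasing. Its limit at $-\infty$ is zero, since otherwise $|y|$ would grow at least quadratically. Hence $y''>0$.

Let $u$ and $v$ be two different solutions of this kind, both with value $1$ and slope $0$ at the origin. We may assume that $\delta=u''(0)-v''(0)>0$. The function $w(t)=u(-t)-v(-t)$ satisfies
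\[
w(0)=w'(0)=0\,,\qquad w''(0)=\delta\,,\qquad w'''(t)=v(-t)^{-3}-u(-t)^{-3}\,,
\]
so $w'''$ has the sign of $w$. Now $w>0$ for small $t>0$, and as long as this persists we have $w''\geq\delta$ and $w\geq\delta t^2/2$. Hence $w\geq\delta t^2/2$ for all $t>0$, which contradicts $w=O(t)$.
\end{proof}

\end{document}
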